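# A short proof of the Sousa–Tholen characterization of strongly order-solid functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sousa and Tholen characterized strongly order-solid functors by means of inserters. We reduce their theorem to the case of a reflective subcategory, where both sides of the equivalence say that one and the same inclusion of sets is an equality. The same reduction lifts all weighted limits and colimits. We also shorten the proof of their theorem on ordered algebras, and answer their two open problems in the negative.

## 1. The theorem

Categories and functors are *ordered*: hom-sets are partially ordered, and composition and functors are monotone. A functor $P:\mathcal A\to\mathcal X$ is *order-faithful* if $Pr\le Ps$ implies $r\le s$ for parallel $r,s$. An *inserter* of $r,s:A\to B$ is a morphism $k:K\to A$ such that, for every $Y$, composition with $k$ is an order isomorphism
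$$\hom(Y,K)\cong\{v:Y\to A\mid rv\le sv\}.$$

Let $\xi=(\xi_i:PD_i\to X)$ be a possibly large family. Consider the following conditions on a family $\alpha=(\alpha_i:D_i\to A)$ and an arrow $q:X\to PA$.

1. $(\alpha,A,q)$ is an *extension* of $\xi$, that is, $P\alpha=q\xi$.
2. It is *universal*: for every extension $(\beta,B,f)$ there is a unique $t:A\to B$ with $t\alpha=\beta$ and $Pt\cdot q=f$.
3. For all $r,s:A\to B$, if $Pr\cdot q\le Ps\cdot q$ then $r\le s$.

The functor $P$ is *solid* if 1 and 2 can be met for every $\xi$. It is *strongly order-solid* if 1–3 can be met for every $\xi$. These are the numbered conditions of [5, Definition 2.1]. Our references to [5] follow the numbering of its arXiv version.

**Theorem 1** (Sousa–Tholen [5, Theorem 2.6]). *Let $\mathcal X$ have inserters. An ordered functor $P:\mathcal A\to\mathcal X$ is strongly order-solid if and only if*

- (a) *$P$ is solid;*
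- (b) *$\mathcal A$ has inserters and $P$ preserves them;*
- (c) *$P$ is order-faithful.*

### The known proof

The only earlier proof I know is the original one [5, 2.4–2.6]. After establishing (c), it uses three separate arguments.

- Preservation of inserters follows from an enriched left adjoint and the theorem that enriched right adjoints preserve weighted limits.
- Sufficiency is proved by factoring a universal extension through an inserter and constructing a section of that inserter.
- Existence is proved by constructing a candidate and checking four things: the inequality, the factorization property, invertibility of a comparison arrow, and order-monicity.

### What is new

We replace these three arguments by one equivalence, read off from the inclusion (3) below. Inserters are formed in a larger category, where their universal property is immediate. Existence and preservation then become a single membership question, and answering it proves both directions of the theorem. No cited result is used.

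The tools are classical. The larger category is a variant of a completion due to Herrlich [3]; see [2, §5]. The description of ordinary solid functors by reflectivity in a completion is due to Hoffmann, Tholen and Wischnewsky; see [4, 6]. The membership test (R) is the standard description of a reflective subcategory by orthogonality; compare [1]. From [5] we keep the short argument for (c) and the family attached to an inserter.

Section 2 contains the whole proof. Sections 3 and 4 give further results and are not needed for it.

## 2. Proof of Theorem 1

A strongly order-solid functor satisfies (a) by definition. It also satisfies (c). Indeed, let $(a,C,q)$ satisfy 1–3 for the one-member family $1_{PA}$. Each $r:A\to B$ gives an extension $(r,B,Pr)$, so $r=r'a$ with $Pr'\cdot q=Pr$. Thus $Pr\le Ps$ gives $r'\le s'$, and hence $r\le s$.

We may therefore assume (a) and (c), and show that strong order-solidity is equivalent to (b). By (c) and antisymmetry, we may regard $\mathcal A(A,B)$ as a subposet of $\mathcal X(PA,PB)$, and we omit $P$ on morphisms.

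### Step 1. Restate both conditions in a larger category

An object of $\mathcal C$ is an object $X$ of $\mathcal X$ together with a class $\xi$ of arrows $PD\to X$, each labelled by its $D$. Call these arrows *plots*. A morphism of $\mathcal C$ is an arrow of $\mathcal X$ that carries plots to plots by composition. Morphisms are ordered as in $\mathcal X$. (Like the categories of families in [5], $\mathcal C$ may be very large. Quantifying over its objects just means quantifying over families.)

Regard $A\in\mathcal A$ as the object $PA$ whose plots are the $\mathcal A$-morphisms into $A$. Since $1_A$ is a plot, this makes $\mathcal A$ a full subcategory of $\mathcal C$. An extension of $\xi$ is now exactly a morphism from $(X,\xi)$ to an object of $\mathcal A$.

So (a) says that each $Y\in\mathcal C$ has a reflection $q_Y:Y\to RY$ into $\mathcal A$, and strong order-solidity says that
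$$rq_Y\le sq_Y\ \Longrightarrow\ r\le s\qquad\text{for all }Y\text{ and all }r,s:RY\to B\text{ in }\mathcal A.\tag{1}$$

Given $r,s:A\to B$ in $\mathcal A$, let $k:X\to PA$ be their inserter in $\mathcal X$. Let $K(r,s)\in\mathcal C$ be $X$ with, as plots, those $x$ for which $kx$ is an $\mathcal A$-morphism. An arrow into $K(r,s)$ is a $\mathcal C$-morphism exactly when its composite with $k$ is. Hence $k:K(r,s)\to A$ is an inserter in $\mathcal C$. Condition (b) says that
$$\text{every }K(r,s)\text{ is isomorphic to an object of }\mathcal A.\tag{2}$$
Indeed, such an object gives an inserter in both $\mathcal A$ and $\mathcal X$. Conversely, if $u:U\to A$ is an inserter in both, then $x:PD\to PU$ is an $\mathcal A$-morphism exactly when $ux$ is. So the choice $k=u$ gives $K(r,s)=U$.

### Step 2. Compare (1) and (2)

As for any reflective subcategory:

> **(R)** $K\in\mathcal C$ is isomorphic to an object of $\mathcal A$ if and only if every morphism $Y\to K$ factors through $q_Y$.

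Necessity is the definition of a reflection. For sufficiency, write $1_K=zq_K$. Then $q_Kzq_K=q_K$, so $q_Kz=1$ by uniqueness.

Now let $K=K(r,s)$. A morphism $h:RY\to K$ corresponds to $t=kh$, and a morphism $y:Y\to K$ corresponds to the unique $t$ with $tq_Y=ky$. These correspondences identify the map $h\mapsto hq_Y$, from $\mathcal C(RY,K)$ to $\mathcal C(Y,K)$, with the inclusion
$$\{t:RY\to A\mid rt\le st\}\ \subseteq\ \{t:RY\to A\mid rtq_Y\le stq_Y\}.\tag{3}$$

By (R), condition (2) says that (3) is an equality for all $Y,r,s$. Condition (1) says the same: it gives equality when applied to the pairs $rt,st$, and it is recovered by taking $A=RY$ and $t=1$. ∎

The proof uses inserters in $\mathcal X$ only for pairs $Pr,Ps$, and (b) supplies these. So (a)–(c) imply strong order-solidity over an arbitrary $\mathcal X$, as in [5, Proposition 2.5].

## 3. Two companion theorems

### Weighted limits and colimits

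Let $D:\mathcal D\to\mathcal A$ and $W:\mathcal D\to\mathbf{Pos}$ be ordered functors. A *$W$-weighted cone* with vertex $Y$ is a family $\lambda_i^w:Y\to Di$, monotone in $w\in Wi$, such that $Dd\cdot\lambda_i^w=\lambda_j^{Wd(w)}$ for all $d:i\to j$. A cone with vertex $K$ is a *limit* if, for every $Y$, composition with it is an order isomorphism from $\hom(Y,K)$ to the componentwise ordered cones with vertex $Y$. Weighted cocones and colimits are dual.

The following is the lifting result of [5, Theorem 4.5 and Corollary 5.3] for strongly order-solid functors.

**Theorem 2.** *Let $P$ be strongly order-solid. If $PD$ has a limit for a given weight, then so does $D$, and $P$ preserves it. If $PD$ has a colimit for a given weight, then so does $D$.*

*Proof.* The category $\mathcal C$, the test (R) and condition (1) do not depend on inserters, so we may use them.

Let $k_i^w:X\to PDi$ be a limit cone. Take as plots on $X$ those $x$ for which all $k_i^wx$ are $\mathcal A$-morphisms. As for inserters, this gives the limit $K$ of $D$ in $\mathcal C$. Given $y:Y\to K$, write $k_i^wy=t_i^wq_Y$. The $t_i^w$ satisfy the cone equations by uniqueness, and are monotone in $w$ by (1). They therefore induce $h:RY\to K$ with $hq_Y=y$. By (R), $K$ is isomorphic to an object of $\mathcal A$.

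Let $c_i^w:PDi\to X$ be a colimit cocone. Take as plots the arrows $c_i^wa$, where $a$ is an $\mathcal A$-morphism into $Di$, and call the resulting object $Y$. An arrow out of $Y$ is a $\mathcal C$-morphism exactly when its composites with all $c_i^w$ are. So $Y$ is the colimit in $\mathcal C$. By (1), composition with $q_Y$ is an order isomorphism $\mathcal A(RY,B)\cong\mathcal C(Y,B)$. Hence $RY$ is the colimit in $\mathcal A$. ∎

### Ordered algebras

Let $\mathcal T$ be a possibly infinitary algebraic theory. An *ordered $\mathcal T$-algebra* is a $\mathcal T$-algebra with a partial order for which all operations are monotone. Morphisms are monotone homomorphisms, ordered pointwise.

**Theorem 3.** *Let $\mathcal S\to\mathcal T$ be a morphism of algebraic theories, and suppose that every set generates a free $\mathcal T$-algebra. Then the induced functor from ordered $\mathcal T$-algebras to ordered $\mathcal S$-algebras is strongly order-solid. The same holds with preorders in place of partial orders.*

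This contains [5, Theorem 3.7], which assumes free preordered algebras for both theories. Indeed, every algebra can be given the indiscrete preorder, so the free preordered algebra on a discrete set is also free on that set.

The proof sketched in [5] uses Dubuc's adjoint triangle theorem, a generated congruence, and a reflection from preordered to ordered algebras. We keep its device of defining the order by admissible maps. Letting these maps define the congruence as well makes all three steps unnecessary.

*Proof.* Let $\xi_i:D_i\to X$ be monotone $\mathcal S$-homomorphisms whose domains are (pre)ordered $\mathcal T$-algebras. Call $f:X\to B$ *admissible* if $B$ is a (pre)ordered $\mathcal T$-algebra, $f$ is a monotone $\mathcal S$-homomorphism, and every $f\xi_i$ is a $\mathcal T$-homomorphism. These are the extensions of $\xi$.

Each admissible $f$ extends to a homomorphism on the free $\mathcal T$-algebra $F$ on the set $X$. Let $A$ be the quotient of $F$ by the intersection of the kernels of these homomorphisms. We obtain a map $q:X\to A$ and homomorphisms $\bar f:A\to B$ with $\bar fq=f$. Put $a\le b$ in $A$ when $\bar fa\le\bar fb$ for all admissible $f$.

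The $\bar f$ jointly reflect equalities and inequalities. Therefore the operations of $A$ are monotone, its preorder is antisymmetric in the partially ordered case, and $q$ is admissible.

Finally, let $r,s:A\to B$ be morphisms with $rq\le sq$. Then $\{a\mid ra\le sa\}$ is a subalgebra containing the generating set $q(X)$, so $r\le s$. The same argument with equality shows that $\bar f$ is unique. ∎

## 4. The two open problems

I have not found either problem answered elsewhere.

### Existence of inserters cannot be omitted

Open Problem 2.7 of [5] asks whether a solid, order-faithful functor with an order-enriched left adjoint must be strongly order-solid.

**Proposition 4.** *The answer is no, even for $\mathcal X=\mathbf{Pos}$.*

*Proof.* An object of $\mathcal A$ is a poset that is either *plain* or equipped with an involution $\sigma$, which need not be monotone. Morphisms are monotone maps, subject to one rule: if the domain has an involution, then so does the codomain, and the map commutes with the involutions. Order morphisms pointwise. The forgetful functor $P$ is order-faithful, and regarding a poset as plain gives an order-enriched left adjoint.

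To see that $P$ is solid, take a family $\xi_i:PD_i\to X$. If all $D_i$ are plain, the identity map to the plain poset $X$ is a universal extension. Otherwise, the codomain of every extension $f:X\to PB$ has an involution. Let $F=X\times\{0,1\}$, with the involution that exchanges the two copies of $X$, and extend each $f$ by $(x,n)\mapsto\sigma^nf(x)$. Divide $F$ by the common kernel of these maps and order the quotient by them, as in Theorem 3. This gives an extension through which every $f$ factors uniquely.

Now take the family consisting of the map $\varnothing\to\{*\}$, where $\varnothing$ carries an involution. Let $q:\{*\}\to PA$ be a universal extension, and let $B$ be the chain $0<1$ with the involution exchanging its points. The two points of $B$ are extensions. They induce $r,s:A\to B$ with $rq(*)=0$ and $sq(*)=1$. Then $rq\le sq$, but $r(\sigma q(*))=1$ and $s(\sigma q(*))=0$. So condition 3 fails. ∎

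This $P$ is represented by the plain one-point poset, so it preserves all inserters that exist. By Theorem 1, some inserter in $\mathcal A$ does not exist.

### Order-solid functors need not be order-faithful

A functor $P$ is *order-solid* [5, Definition 4.2] if every weighted cocone $\xi:PD\to X$ has an extension $(\alpha,A,q)$ such that:

- $\alpha$ is a cocone of the same weight, and the extension is universal among those with this property;
- $Pr\cdot q\le Ps\cdot q$ and $r\alpha\le s\alpha$ together imply $r\le s$.

For order-faithful $P$, both the cocone condition on $\alpha$ and the extra hypothesis $r\alpha\le s\alpha$ are automatic. Moreover, every family is a weighted cocone of discrete shape. So strongly order-solid means order-solid and order-faithful, as observed in [5, Theorem 4.5]. Open Problem 4.6 of [5] asks whether every order-solid functor is order-faithful.

**Proposition 5.** *The answer is no, even for $\mathcal X=\mathbf{Pos}$.*

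*Proof.* An object of $\mathcal A$ is a poset with a marked subset. Morphisms are monotone maps that preserve marked points. Put $r\le s$ if $r\le s$ pointwise and $r,s$ agree on all marked points. Composition is monotone, and the forgetful functor $P$ is ordered. It is not order-faithful: the two morphisms from a marked point to the fully marked chain $0<1$ are incomparable.

Let $\xi_i^w:PDi\to X$ be a weighted cocone. Let $q:X\to Q$ be the universal monotone surjection onto a poset that identifies $\xi_i^v(x)$ with $\xi_i^w(x)$ whenever $v\le w$ in $Wi$ and $x\in Di$ is marked. These pairs form a subset of $X\times X$, so $q$ exists even for a large diagram. Mark in $Q$ the points $q\xi_i^w(x)$ with $x$ marked. Then $\alpha=q\xi$ is a weighted cocone in $\mathcal A$.

Suppose $\beta$ is a weighted cocone in $\mathcal A$ with $P\beta=f\xi$. Then $f$ makes the same identifications, so $f=tq$ for a unique monotone $t$. This $t$ preserves marked points and satisfies $t\alpha=\beta$.

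If $Pr\cdot q\le Ps\cdot q$, then $r\le s$ pointwise, because $q$ is surjective. If also $r\alpha\le s\alpha$, then $r$ and $s$ agree on the marked points of $Q$. Hence $r\le s$ in $\mathcal A$. ∎

**Remark.** Definition 2.1 of [5] presents conditions 1–3 as equivalent to the existence of order-enriched left adjoints to the induced functors $D\downarrow\mathcal A\to PD\downarrow\mathcal X$. That formulation gives condition 3 only when $r\alpha=s\alpha$. Every order-solid functor satisfies it, so Proposition 5 shows that it is strictly weaker and does not imply (c). Theorem 1 must therefore be read with conditions 1–3, which are the ones used in the proofs of [5].
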